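\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ci}{\mathcal C^\infty}
\newcommand{\DD}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\newcommand{\DQ}{\mathrm{DQcoh}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Cpt}{\mathrm{Cpt}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Descent for quasi-coherent sheaves\\ in differential geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
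\maketitle

\begin{abstract}
It is proved that the derived categories of bornological modules, attached by Borisov and Kremnizer to simplicial $\ci$-rings, satisfy descent along a morphism of affine quasi-smooth derived manifolds if and only if the inverse image functor is conservative. Both properties are equivalent to an explicit lifting condition for complex points close to the real locus, and they persist under arbitrary base change. In particular, there is descent along every proper surjective $\ci$-map that is flat on the level of Taylor series, and there is none along the real blow-up of a point on a surface.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to determine along which morphisms quasi-coherent sheaves in differential geometry can be glued. The sheaves are those of Borisov and Kremnizer, who attach to each simplicial $\ci$-ring $A$ a stable category $\DQ(A)$ of complete bornological modules. Their main theorem (\cite{BK} Thm.~5) says that the construction is functorial, is invariant under weak equivalences and satisfies base change. They intend it for the Zariski site, and leave open which other topologies could be used (loc.~cit., footnote 1). For quasi-smooth derived manifolds we answer this by finding all finitely presented morphisms along which $\DQ$ descends.

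\smallskip

The theory has grown since \cite{BK}. Ben-Bassat, Kelly and Kremnizer \cite{BKK} showed that simplicial $\ci$-rings form a full $\infty$-subcategory of simplicial bornological rings, and Savage \cite{Sav} extended this to an infinite dimensional setting, with a topology given by localizations. Descent is known for finite conservative families of homotopy epimorphisms (e.g.\ \cite{BKK}, \cite{KM}; cf.\ \cite{Sch} for condensed modules). Among maps of manifolds, however, only the open embeddings give homological epimorphisms (\cite{AP} Thm.~5.3). Ordinary flatness is of little help, since even a submersion need not induce a flat morphism of rings of smooth functions \cite{Zeng}. Finally there is descent along the descendable morphisms of Mathew \cite{Mat}. Descendability is an abstract property, and we know of no earlier description of the morphisms of $\ci$-rings that have it.

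\smallskip

Our description is in terms of equations. Let $Y\subseteq\RR^m$ be the derived zero locus of $h$, and let $X\subseteq\RR^m\times\RR^n$ be that of $g$, mapping to $Y$ by the projection. Extend $h$ and $g$ almost analytically to complex arguments. Theorem \ref{Main} says that $\DQ$ descends along $X\to Y$ if and only if there is $N$ with the following property: for each $a>0$ there is $b>0$ such that, for all small $\ep$,
\begin{gather*}
|z|\le 1/a,\quad|\im z|\le\ep^a,\quad|h(z)|\le\ep^N\\
\Longrightarrow\quad\exists x:\ |x|\le 1/b,\quad|\im x|\le\ep^b,\quad|g(z,x)|\le\ep .
\end{gather*}
Neither compactness nor analyticity is assumed. When the condition holds the morphism is descendable, so descent survives base change to any simplicial $\ci$-ring. When it fails, some non-zero sheaf on $Y$ has zero inverse image. Algebraic geometry has no such dichotomy: for $(\mathbb A^1\setminus 0)\sqcup\{0\}\to\mathbb A^1$ the inverse image is conservative and descent fails.

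One consequence is an analogue of fpqc descent for $\ci$-maps, with flatness tested on Taylor series. Another is that a real analytic map of compact manifolds is of descent exactly when its complexification maps neighbourhoods of the source onto neighbourhoods of the target. So proper surjections need not be of descent, in contrast with the theorem of Bhatt and Scholze for Noetherian schemes (\cite{BS} \S11.2).

\smallskip

The proof of sufficiency uses a ring $\Lambda$ that depends only on $m$. It is made of bounded Borel functions on thin complex neighbourhoods of $\RR^m$, modulo powers of the thickness. Its elements have no regularity, so lifts of individual points assemble into a morphism of rings. The main work is to show that $\ci(\RR^m)$ can nevertheless be built from finitely many $\Lambda$-modules.

Several ideas are borrowed. Testing descent on a very disconnected cover is standard in the work of Clausen and Scholze (cf.\ \cite{Aoki} \S6 for covers by the Cantor set). Passing to a limit by means of uniform bounds on descendability follows \cite{BS} \S11.2. Writing smooth functions as series of holomorphic functions on shrinking strips is classical (e.g.\ \cite{Zeh}), and our quotient rings are relatives of Colombeau's algebras \cite{Col}. The lifting condition resembles Greenberg's approximation theorem \cite{Gre}, and its necessity rests on Skoda's division theorem \cite{Sko}.

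\medskip

The paper is arranged as follows.

\smallskip

In section \ref{SecFrechet} we fix the derived category and place Fr\'echet algebras in it, and in section \ref{SecLevels} we recall descendability. In sections \ref{SecHol} and \ref{SecSmooth} we build holomorphic and then smooth functions out of modules over bounded functions.

In section \ref{SecLift} we state the lifting condition and show that it implies descendability. In section \ref{SecMain} we prove the converse and obtain the main theorem. In section \ref{SecMan} we specialize to manifolds and give examples.

\section{Descendable bornological algebras}

In this section we construct $\Lambda$ and prove its main property (Prop.~\ref{Smooth}). The first two subsections contain standard material. Algebras are commutative, and $\otimes$ is the derived tensor product, over $\RR$ unless indicated otherwise. Complex algebras are regarded as real ones.

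\subsection{Fr\'echet algebras in the derived category}\label{SecFrechet}

Simplicial locally separable complete bornological spaces form a combinatorial monoidal model category, whose weak equivalences are detected by $\hom(l^1,-)$, where $l^1=l^1(\NN)$ (\cite{BK} \S2.5). Let $\DD$ be the stabilization of the underlying $\infty$-category. It is presentably symmetric monoidal and has a compatible $t$-structure. Since $\hom(l^1,-)$ commutes with direct sums, $l^1$ is a compact projective generator of $\DD_{\ge0}$. In particular products are $t$-exact, and the unit $\RR$ is compact and projective.

By an {\it element} of $M\in\DD$ we mean a homotopy class of morphisms $\RR\to M$. Algebras and modules that lie in the heart are just algebras and modules in that abelian monoidal category. A morphism from a connective algebra $R$ to an algebra in the heart is the same as a morphism from $\pi_0R$.

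We identify a Fr\'echet space $V$ with the object $\Cpt(V)$ of the heart given by the pre-compact bornology. This functor is lax symmetric monoidal, so Fr\'echet algebras and modules give algebras and modules in $\DD$.

\begin{proposition}\label{Frechet}
The functor from Fr\'echet spaces to the heart preserves injections, short exact sequences and countable products. For any Fr\'echet space $V$ we have $\ci(\RR^d)\otimes V\simeq\ci(\RR^d;V)$.
\end{proposition}
\begin{proof}
The group $\hom(l^1,\Cpt(V))$ consists of the pre-compact sequences in $V$. Pre-compact sets lift along surjections of Fr\'echet spaces, and a subset of a product is pre-compact iff its projections are. This gives the first claim.

For the non-derived product $\widehat\otimes$ the second claim is \cite{Mey} Thm.~1.87 together with \cite{Tre} Thm.~44.1. A partition of unity and Fourier series exhibit $\ci(\RR^d)$ as a retract of $s^\NN$, where $s$ is the space of rapidly decreasing sequences. So it is enough to show that $s^\NN\otimes V\simeq s^\NN\widehat\otimes V$. As a bornological space $s^\NN$ is the filtered union of the spaces $l^1_w=\{v\mid\sum|v_i|/w_i<\infty\}$, for positive $w\in s^\NN$. These are projective and flat (\cite{BK} \S2.6), so $l^1_w\otimes V\simeq l^1_w\widehat\otimes V$. The latter are spaces of $V$-valued sequences, and the transition maps between them are injective. Filtered unions are homotopy colimits, because $\hom(l^1,-)$ commutes with them. The claim follows.
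\end{proof}

For elements $\theta_1,\dots,\theta_q$ of a Fr\'echet algebra $\Pi$ we denote by $\Pi/(\theta_1,\dots,\theta_q)$ the cokernel of $\Pi^q\to\Pi$ {\it computed in the heart}; no closure is taken. It is an algebra, it depends only on the ideal generated by the $\theta_i$, and its ring of elements is the algebraic quotient. If $\theta$ is not a zero divisor, $\Pi/(\theta)$ is the cofiber of multiplication by $\theta$.

\smallskip

For a simplicial $\ci$-ring $A$ let $\OO(A)$ be the algebra in $\DD$ obtained by applying $\Cpt$ to an almost free resolution of $A$ (\cite{BK} \S3). In the language of $\infty$-categories (cf.\ \cite{BKK}) we have $\DQ(A)=\Mod(\OO(A))$, and $\OO$ is extended by sifted colimits from the rings $\ci(\RR^d)$. On these it preserves finite coproducts by Prop.~\ref{Frechet}, hence $\OO$ preserves all homotopy colimits (\cite{HTT} Prop.~5.5.8.15).

The {\it derived zero locus} of a smooth map $\RR^d\to\RR^p$ is the homotopy pushout of $\ci(\RR^d)\leftarrow\ci(\RR^p)\to\RR$. By Hadamard's lemma $\OO$ takes it to the Koszul complex of the $p$ components over $\ci(\RR^d)$. The functor $\pi_0\OO$ preserves colimits and has values in an ordinary category, so it factors through $\pi_0$. Therefore, for any finite tuple $h$,
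\begin{equation}\label{PiZero}
\pi_0A=\ci(\RR^m)/(h)\quad\Longrightarrow\quad\pi_0\OO(A)=\ci(\RR^m)/(h)\ \text{ in the heart.}
\end{equation}

\begin{definition}\label{QuasiSmooth}
We call a simplicial $\ci$-ring {\it quasi-smooth} if it is a homotopy retract of the derived zero locus of a smooth map $\RR^d\to\RR^p$.
\end{definition}

For such a ring $\pi_0$ is finitely presented. Examples are $\ci(\RR)/(e^{-1/x^2})$ and $\ci(Y)$ for a manifold $Y$ (Hausdorff, second countable, of bounded dimension). Indeed, $Y$ is a retract of an open subset of some $\RR^d$, and such a subset is a transversal zero locus in $\RR^{d+1}$.

\subsection{Levels of modules}\label{SecLevels}

\begin{definition} (Cf.\ \cite{Mat} Def.~3.18)
Let $R\to S$ be a morphism of algebras in $\DD$. The {\it level} $\lev_S(M)$ of an $R$-module $M$ is the least $n$ for which there are $R$-modules $0=M_0\to\dots\to M_n$, such that $M$ is a retract of $M_n$ and each cofiber $M_i/M_{i-1}$ is the restriction of an $S$-module. The morphism is {\it descendable} if $\lev_S(R)<\infty$.
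\end{definition}

An $S$-module $M$ is a retract of $S\otimes_RM$. So the modules of finite level form the thick tensor ideal generated by $S$, and this is Mathew's notion. We will use his theorem (\cite{Mat} Prop.~3.22): if $R\to S$ is descendable, then
\begin{equation}\label{Mathew}
\Mod(R)\overset{\simeq}{\longrightarrow}\Tot\Mod(S^{\otimes_R(\bullet+1)}).
\end{equation}

\begin{lemma}\label{Levels}
\begin{enumerate}
\item In a cofiber sequence the level of any term is at most the sum of the levels of the other two.
\item The property $\lev_S\le n$ is preserved by retracts, arbitrary products, and tensor products with $R$-modules. It is preserved by base change along $R\to R'$, by restriction along $R'\to R$, and by replacing $S$ with an $R$-algebra that maps to $S$.
\item If the unit $R\to S'$ of an $R$-algebra factors through an $R$-module $M$, then $\lev_S(S')\le\lev_S(M)$.
\item For any $R$-algebra $S'$ we have $\lev_S(M)\le\lev_S(S')\cdot\lev_{S'}(M)$.
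\end{enumerate}
\end{lemma}
\begin{proof}
1. Add complements to the two retracts and concatenate the filtrations. 2. These operations are exact, and take $S$-modules to modules over the relevant algebra. 3. The identity of $S'$ factors through $S'\otimes_RM$. 4. An $S'$-module $M'$ is a retract of $S'\otimes_RM'$, so $\lev_S(M')\le\lev_S(S')$. Now use part 1.
\end{proof}

\subsection{Holomorphic functions}\label{SecHol}

Fix integers $m\ge0$ and $r\ge1$. For $k\ge0$ put $\rho_k=2^{-k}$ and
\[
U_k=\{|\re z|<r+1,\ |\im z|<\rho_k\},\qquad\Omega_k=\{|\re z|\le r+2,\ |\im z|\le2\rho_k\}.
\]
For $0\le i\le m$ let $H_i$ be the algebra of bounded complex Borel functions on $\coprod_kU_k^i\times\Omega_k^{m-i}$ that are holomorphic in $z_1,\dots,z_i$. It is a Banach algebra for the supremum norm; functions equal almost everywhere are not identified. Let $\rho$ be the function equal to $\rho_k$ on the $k$-th component, and let $P=\RR[z_1,\dots,z_m]$. Each $H_i$ is a $P[t]$-algebra via $t\mapsto\rho$.

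\begin{proposition}\label{Hol}
In the category of $P[t]$-modules $\lev_{H_0}(H_m)\le7^m$.
\end{proposition}
\begin{proof}
By Lemma \ref{Levels}.4 it is enough to show that $\lev_{H_{i-1}}(H_i)\le7$. We write the $i$-th variable as $w$ on $\Omega_k$ and as $\zeta$ on $U_k$, and suppress the other variables. Levels are taken over $H_{i-1}$.

\smallskip

{\it Subdivision.} For $j\ge0$ the {\it $j$-th grid} cuts $\Omega_k$ into closed squares of side $2^{-j}\rho_k$. Let $V_j$ be the Banach space of uniformly bounded families $u=(u_Q)$, indexed by all $k$ and all squares $Q$ of the $j$-th grid on $\Omega_k$. Here $u_Q$ is a Borel function on $U_k^{i-1}\times Q\times\Omega_k^{m-i}$ that is holomorphic in $z_1,\dots,z_{i-1}$, and as a function of $w$ is continuous on $Q$ and holomorphic inside. Subdivision of squares gives $P[t]$-linear isometries $\sigma\colon V_j\to V_{j+1}$. For $s\in\mathbb Z$ consider the Banach $P[t]$-module
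\[
V^s=\Big\{(u_j)\in\prod_{j\ge0}V_j\ \Big|\ \sum_j2^{sj}\|u_j\|<\infty\Big\}.
\]
On it $\sigma$ acts as a shift, with norm at most $2^s$. So $1-\sigma$ is invertible on $V^{-1}$, and
\[
C:=\operatorname{cofib}(1-\sigma\colon V^2\to V^2)\simeq\operatorname{fib}(1-\sigma\colon V^{-1}/V^2\to V^{-1}/V^2),
\]
with the quotients taken in the heart.

Let $F\in H_{i-1}$ act on $u_Q$ as multiplication by $F|_{w=c_Q}$, where $c_Q$ is the center of $Q$. This makes each $V^s$ an $H_{i-1}$-module. The resulting action of $P[t]$ differs from the original one only in the $i$-th variable, and the difference is multiplication by $w-c_Q$. This operator has norm at most $2^{-j}$ on $V_j$, so it maps $V^s$ continuously to $V^{s+1}$. Hence the two actions agree on $V^s/V^{s+1}$, which therefore has level at most $1$. It follows that $\lev(V^{-1}/V^2)\le3$ and $\lev(C)\le6$.

\smallskip

{\it The Cauchy integral.} Let $\gamma(w,\zeta)=\exp(-(w-\zeta)^2/\rho_k^2)$. On $\Omega_k\times U_k$ we have $|\gamma|\le e^9\exp(-(\re(w-\zeta))^2/\rho_k^2)$, and $|w-\zeta|\ge\rho_k$ for $w\in\partial\Omega_k$. Therefore
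\[
(Ku)(\zeta)=\frac1{2\pi\mathrm i}\oint_{\partial\Omega_k}\frac{u(w)\gamma(w,\zeta)}{w-\zeta}\,dw
\]
defines operators $K\colon V_j\to H_i$ that are bounded uniformly in $j$. They satisfy $K\sigma=K$ and $K1=1$.

We say that a grid line inside $\Omega_k$ has {\it generation} $n$ if it first appears in the $n$-th grid. The lines of generation $n$ have total length at most $16(r+2)2^n$. Orient all the lines, and let $\nu_k$ be the complex measure equal to $4^{-n}dw$ on those of generation $n$. Its total variation is at most $32(r+2)$ for every $k$. So we have a bounded operator
\[
\Gamma\colon H_{i-1}\to H_i,\qquad(\Gamma F)(\zeta)=\frac1{2\pi\mathrm i}\int F(w)\gamma(w,\zeta)\,d\nu_k(w).
\]
If an interior point $w$ lies on exactly one grid line, and its generation is $n$, let $(Ju)(w)$ be $4^n$ times the limit of $u$ at $w$ from the right of the line minus the limit from the left. At all other points put $Ju=0$; only countably many of these lie on the interior lines. This defines $P[t]$-linear operators $J\colon V_j\to H_{i-1}$, with $J\sigma=J$ and $J1=0$. An element of $V_j$ has no jumps across lines of generation $>j$, so $\|J\|\le2\cdot4^j$.

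Apply Cauchy's theorem to $u_Q\gamma$ on each square and add up. We get $\oint_{\partial\Omega_k}u\gamma\,dw=\int(Ju)\gamma\,d\nu_k$, that is
\begin{equation}\label{Commutator}
K(wu)=\zeta\,Ku+\Gamma Ju .
\end{equation}

\smallskip

{\it Factoring the unit.} Let $W=H_i\oplus H_{i-1}$. We let $z_i$ act on $W$ by $(G,F)\mapsto(\zeta G+\Gamma F,\,wF)$, and the other generators of $P[t]$ act diagonally. Those generators commute with $K$ and $\Gamma$. So $0\to H_i\to W\to H_{i-1}\to0$ is an exact sequence of $P[t]$-modules, and by (\ref{Commutator}) the bounded operator
\[
V^2\longrightarrow W,\qquad(u_j)\longmapsto\sum_j(Ku_j,Ju_j)
\]
is $P[t]$-linear. It vanishes on the image of $1-\sigma$, and so induces $C\to W$. It takes $(1,0,0,\dots)$ to $(1,0)$, which is the image of $1\in H_i$. Hence the unit $P[t]\to H_i$ factors through $C\times_WH_i\simeq\operatorname{fib}(C\to H_{i-1})$. This module has level at most $7$, and Lemma \ref{Levels}.3 finishes the proof.
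\end{proof}

\subsection{Smooth functions}\label{SecSmooth}

The bound in Prop.~\ref{Hol} does not depend on $r$, and now we let $r$ vary. Denote the algebra $H_0$ for a given $r$ by $E_r$, and put
\begin{equation}\label{Lambda}
\Pi=\prod_{r\ge1}E_r,\qquad\theta=(\rho^{r+2})_{r\ge1}\in\Pi,\qquad\Lambda=\Pi/(\theta).
\end{equation}

\begin{proposition}\label{Smooth}
In the category of $P$-modules $\lev_\Lambda(\ci(\RR^m))\le4\cdot7^m$.
\end{proposition}
\begin{proof}
Fix $r$ and write $H=H_m$. The function $\rho$ is not a zero divisor in $H$ or in $E_r$. So base change along $P[t]\to P[t]/(t^{r+2})$ shows that $H/(\rho^{r+2})$ has level at most $7^m$ over $E_r/(\rho^{r+2})$, and hence over $\Lambda$.

For $s\in\mathbb Z$ let $\rho^sH$ be the Banach space of sequences $(u_k)$, with $u_k$ holomorphic on $U_k^m$ and $\sup_k\rho_k^{-s}\|u_k\|_\infty<\infty$. The shift given by $(\tau u)_0=0$ and $(\tau u)_k=u_{k-1}|_{U_k^m}$ is $P$-linear, with norm at most $2^s$. Thus $1-\tau$ is invertible on $\rho^{-1}H$, and its cofiber $C_r$ on $\rho^{r+1}H$ is equivalent to its fiber on $\rho^{-1}H/\rho^{r+1}H\cong H/(\rho^{r+2})$. So $\lev_\Lambda(C_r)\le2\cdot7^m$.

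Let $F_r$ be the Banach algebra of complex $\mathcal C^r$-functions on $[-r,r]^m$. By Cauchy's inequalities the norm of $u_k$ in $F_r$ is $O(\rho_k^{-r}\|u_k\|_\infty)$. Therefore $(u_k)\mapsto\sum u_k$ is a bounded $P$-linear map $\rho^{r+1}H\to F_r$. It vanishes on the image of $1-\tau$ and takes $(1,0,0,\dots)$ to $1$. So the unit of $F_r$ factors through $C_r$, and $\lev_\Lambda(F_r)\le2\cdot7^m$. By Lemma \ref{Levels}.2 the same bound holds for $\prod_rF_r$.

The restrictions $F_{r+1}\to F_r$ have dense images. By the Mittag-Leffler theorem the sequence of Fr\'echet $P$-modules
\[
0\longrightarrow\ci(\RR^m;\CC)\longrightarrow\prod_rF_r\xrightarrow{\ (v_r)\mapsto(v_r-v_{r+1})\ }\prod_rF_r\longrightarrow0
\]
is exact. As $\ci(\RR^m)$ is a retract of the first term, we are done.
\end{proof}

\section{Descent for simplicial $\ci$-rings}

Let $\phi\colon A\to B$ be a morphism of simplicial $\ci$-rings, and let $B^\bullet$ be its \v Cech nerve, formed with homotopy pushouts. We say that $\phi$ is {\it of descent} if $\DQ(A)\to\Tot\DQ(B^\bullet)$ is an equivalence. In this section we characterize such morphisms. Throughout, $\pi_0A$ and $\pi_0B$ are finitely presented.

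\subsection{The lifting condition}\label{SecLift}

Every $f\in\ci(\RR^d)$ has an {\it almost analytic extension} (e.g.\ \cite{MS} \S1). This is a smooth complex function on $\CC^d$ such that for every $D$
\begin{equation}\label{Taylor}
f(u+v)=\sum_{|\alpha|\le D}\frac{\partial^\alpha f(u)}{\alpha!}v^\alpha+O(|v|^{D+1}),
\end{equation}
uniformly for $u\in\RR^d$ and $v\in\CC^d$ in bounded sets. We denote a chosen extension by the same letter. Modulo a suitable ideal, evaluation at complex points is multiplicative.

\begin{lemma}\label{Eval}
Let $\Pi'$ be a countable product of algebras, each of which consists of all bounded complex measurable functions on some measurable space. Let $\theta'\in\Pi'$ be everywhere positive, and let $w\in(\Pi')^d$. Suppose that on each factor $|\im w|^D=O(\theta')$ for some $D$, which may depend on the factor. Then there is a morphism of algebras
\[
\mathrm{ev}_w\colon\ci(\RR^d)\longrightarrow\Pi'/(\theta')
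\]
that takes an element $f$ to the class of $f(w)$. These morphisms are compatible with coordinate projections of $\RR^d$ and with enlarging the ideal $(\theta')$.
\end{lemma}
\begin{proof}
By Prop.~\ref{Frechet} it is enough to treat one factor $E$. The formula
\[
\lambda(f)=\sum_{|\alpha|\le D}\frac{\partial^\alpha f(\re w)}{\alpha!}(\mathrm i\im w)^\alpha
\]
defines a continuous unital linear map to $E$. By the Leibniz rule $(\lambda(ff')-\lambda(f)\lambda(f'))/\theta'$ is a continuous bilinear map to $E$. Increasing $D$ changes $\lambda$ by $\theta'$ times a continuous linear map. So $\lambda$ induces a morphism of algebras to $E/(\theta')$ that does not depend on $D$, and the compatibilities follow. By (\ref{Taylor}) we have $\lambda(f)-f(w)\in\theta'E$.
\end{proof}

Adding the generators of $\pi_0A$ to those of $\pi_0B$ we can write
\begin{equation}\label{Presentation}
\pi_0A=\ci(\RR^m)/(h),\qquad\pi_0B=\ci(\RR^m\times\RR^n)/(g),
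\end{equation}
where $h,g$ are finite tuples and $\pi_0\phi$ is induced by the projection. A {\it presentation} of $\phi$ is a choice of (\ref{Presentation}) and of almost analytic extensions of $h$ and $g$. For $a>0$ and $0<\ep<1$ put
\[
T^d(a,\ep)=\{z\in\CC^d\mid|z|\le1/a,\ |\im z|\le\ep^a\}.
\]
These tubes grow as $a$ decreases.

\begin{definition}\label{Lifting}
A presentation satisfies the {\it lifting condition} if there is an integer $N\ge1$ with the following property. For every $a>0$ there are $b,\ep_0>0$ such that for all $\ep<\ep_0$
\[
z\in T^m(a,\ep),\ \ |h(z)|\le\ep^N\quad\Longrightarrow\quad\exists\,x\in T^n(b,\ep):\ \ |g(z,x)|\le\ep .
\]
\end{definition}

\begin{proposition}\label{Sufficient}
Let $A$ be quasi-smooth, with $p$ as in Def.~\ref{QuasiSmooth}. If a presentation of $\phi$ satisfies the lifting condition with exponent $N$, then
\[
\lev_{\OO(B)}(\OO(A))\le4\cdot7^m\,(m+p+1)\,N .
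\]
\end{proposition}
\begin{proof}
Let $\Pi,\theta,\Lambda$ be as in (\ref{Lambda}), and let $z\in\Pi^m$ be given by the coordinate functions. Since $|\im z|\le2\sqrt m\,\rho$, Lemma \ref{Eval} extends $P\to\Lambda$ to $\mathrm{ev}_z\colon\ci(\RR^m)\to\Lambda$. Lifting the generators of $\pi_0A$ to $A$ we also make $\OO(A)$ a $\ci(\RR^m)$-algebra. Put $S=\OO(A)\otimes_P\Lambda$.

By Prop.~\ref{Smooth} and Lemma \ref{Levels}.4 the $P$-module $\OO(A)$ has level at most $4\cdot7^m$ over $\Lambda$. We change the base along $P\to\OO(A)$. As $\OO(A)$ is a retract of $\OO(A)\otimes_P\OO(A)$, in the category of $\OO(A)$-modules we get
\begin{equation}\label{One}
\lev_S(\OO(A))\le4\cdot7^m .
\end{equation}

By Prop.~\ref{Frechet} each $\ci(\RR^d)\otimes\Lambda\simeq\ci(\RR^d;\Pi)/(\theta)$ lies in the heart. As $\OO(A)$ is a retract of a Koszul complex of length $p$, the homotopy of $\OO(A)\otimes\Lambda$ is in degrees $[0,p]$. The Koszul resolution of $P$ over $P\otimes P$ then shows that the homotopy of $S$ is in degrees $[0,m+p]$. The Postnikov filtration gives
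\begin{equation}\label{Two}
\lev_{\pi_0S}(S)\le m+p+1 .
\end{equation}

Next we compute $\pi_0S$. The product $\ci(\RR^m)\otimes_P\ci(\RR^m)$ is the Koszul complex of the diagonal in $\RR^{2m}$, so by Hadamard's lemma it is $\ci(\RR^m)$. Hence $S\simeq\OO(A)\otimes_{\ci(\RR^m)}\Lambda$, and $\pi_0S=\Pi/(\theta,h(z))$ by (\ref{PiZero}). Consider the positive function
\[
\ep=(\theta+|h(z)|)^{1/N}\in\Pi .
\]
An ideal of $\Pi$ that contains finitely many functions contains every element dominated by the sum of their absolute values. So $(\theta,h(z))=(\ep^N)$. The powers of $\ep$ filter $\pi_0S=\Pi/(\ep^N)$ with $N$ quotients isomorphic to $S':=\Pi/(\ep)$. Thus
\begin{equation}\label{Three}
\lev_{S'}(\pi_0S)\le N .
\end{equation}

It remains to construct a morphism of $\OO(A)$-algebras $\OO(B)\to S'$; the bound then follows from (\ref{One})--(\ref{Three}) and Lemma \ref{Levels}. Consider the $r$-th factor of $\Pi$. There $z$ is bounded, $|h(z)|\le\ep^N$ and $|\im z|\le2\sqrt m\,\ep^{N/(r+2)}$. So for a small enough $a$ we have $z\in T^m(a,\ep)$ at all points where $\ep$ is small enough. By the lifting condition there are $b,\ep_0>0$, depending on $r$, such that at every point with $\ep<\ep_0$ the inequalities
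\[
|x|<2/b,\qquad|\im x|<2\ep^b,\qquad|g(z,x)|<2\ep
\]
have a solution $x\in\CC^n$. The solutions form an open set, and we take the first one in a fixed enumeration of $\mathbb Q[\mathrm i]^n$. At points with $\ep\ge\ep_0$ we take $x=0$. The resulting function is Borel and bounded.

Doing this for all $r$ we obtain $x\in\Pi^n$. On each factor both $|g(z,x)|$ and some power of $|\im(z,x)|$ are $O(\ep)$. By Lemma \ref{Eval} we have $\mathrm{ev}_{(z,x)}\colon\ci(\RR^{m+n})\to S'$, and it annihilates $g$. By (\ref{PiZero}) it induces $\OO(B)\to\pi_0\OO(B)\to S'$. The two morphisms $\pi_0\OO(A)\to S'$, through $\pi_0\OO(B)$ and through $\pi_0S$, both restrict to $\mathrm{ev}_z$ along the epimorphism $\ci(\RR^m)\to\pi_0\OO(A)$. So they coincide.
\end{proof}

\subsection{Quasi-coherent sheaves}\label{SecMain}

When the lifting condition fails we will construct a sheaf that is annihilated by $\phi^*$. We use the following case of Skoda's theorem (\cite{Sko} Thm.~1, with $f=1$, $\psi=0$, $\alpha=2$). Let $F=(F_1,\dots,F_q)$ be holomorphic on a ball in $\CC^d$, with $|F|$ bounded away from $0$, and let $l=\min(d,q-1)$. Then there is a holomorphic $v=(v_1,\dots,v_q)$ on this ball with
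\begin{equation}\label{Skoda}
v\cdot F:=\sum_iv_iF_i=1,\qquad\int|v|^2|F|^{-4l}\le2\int|F|^{-4l-2}.
\end{equation}
Fix a presentation of $\phi$ and put $d=m+n$, $c=4d+3$. For $z\in\CC^m$ let $G_z(y,x)=(g(y,x),\,y-z)$, a tuple of almost analytic functions on $\CC^d$.

\begin{lemma}\label{Division}
Fix $a>0$ and an integer $j\ge1$, and put $b=1/(j+2)$. For all small enough $\ep$ the following holds. If $|z|\le1/a$ and $|g(z,x)|>\ep$ for all $x\in T^n(b,\ep)$, there is a tuple $u$ of smooth complex functions on $\RR^d$, with all derivatives of order $\le j$ bounded by $1$, such that $u\cdot G_z=\ep^c$ on the real ball of radius $j$ about $0$.
\end{lemma}
\begin{proof}
The implied constants below do not depend on $\ep$, on $z$, or on the point $w$ introduced below. Let $(y,x)\in T^d(b,\ep)$. If $|y-z|\le\ep^2$, then $|g(y,x)|\ge\ep-O(\ep^2)$. So for small $\ep$ we have $|G_z|\ge\ep^2$ on $T^d(b,\ep)$.

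Put $\eta=\ep^b$ and fix $D$ with $b(D+1-j)>c$. For $w\in\RR^d$ with $|w|\le j+1$ let $F_w$ be the Taylor polynomial of $G_z$ at $w$ of degree $D$. The complex ball of radius $\eta$ about $w$ lies in $T^d(b,\ep)$, and on it $F_w-G_z=O(\eta^{D+1})$ by (\ref{Taylor}). So there $\ep^2/2\le|F_w|=O(1)$. By (\ref{Skoda}) there is a holomorphic $v_w$ on this ball with $v_w\cdot F_w=1$, such that the mean value of $|v_w|^2$ is $O(\ep^{-8d-4})$. On the real ball of radius $\eta/2$ about $w$, Cauchy's inequalities and Taylor's formula give for $|\alpha|\le j$
\[
\partial^\alpha v_w=O(\ep^{1-c}\eta^{-|\alpha|}),\qquad\partial^\alpha(G_z-F_w)=O(\eta^{D+1-|\alpha|}).
\]
Hence on that ball $v_w\cdot G_z=1+O(\ep)$ in the $\mathcal C^j$-norm.

Now let $w$ run over the points of the lattice $\frac{\eta}{2d}\mathbb Z^d$ with $|w|\le j+1$. Rescaling a fixed periodic partition of unity we get functions $\psi_w$, supported in the balls of radius $\eta/2$, with $\partial^\alpha\psi_w=O(\eta^{-|\alpha|})$. Their supports have bounded overlap, and their sum is $1$ on the ball of radius $j$. Put
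\[
u=\ep^c\sum_w\frac{\psi_wv_w}{v_w\cdot G_z}.
\]
Then $u\cdot G_z=\ep^c$ on that ball, and the $\mathcal C^j$-norm of $u$ is $O(\ep\eta^{-j})=O(\ep^{2b})$.
\end{proof}

\begin{proposition}\label{Necessary}
If a presentation of $\phi$ does not satisfy the lifting condition, there is a non-zero $M\in\DQ(A)$ with $\phi^*M=0$.
\end{proposition}
\begin{proof}
For each $N$ there is $a_N>0$ such that, for every $b$, the implication in Def.~\ref{Lifting} fails for arbitrarily small $\ep$. Take $b=1/(j+2)$ for $j\ge1$. We find $\ep_{N,j}<1/j$ and $z_{N,j}\in T^m(a_N,\ep_{N,j})$ with $|h(z_{N,j})|\le\ep_{N,j}^N$, to which Lemma \ref{Division} applies. Let $u_{N,j}$ be the tuple it provides.

Let $\Pi'=\prod_Nl^\infty$ be the algebra of complex families indexed by $(N,j)$ that are bounded in $j$ for each $N$. It contains $\ep=(\ep_{N,j})$, $\theta'=(\ep_{N,j}^N)$ and the components of $z=(z_{N,j})$. Put $S=\Pi'/(\theta')$. Lemma \ref{Eval} gives $\mathrm{ev}_z\colon\ci(\RR^m)\to S$, which annihilates $h$. So $S$ is an $\OO(A)$-algebra. We define
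\[
M=\operatorname{colim}\,(S\overset{\ep}{\longrightarrow}S\overset{\ep}{\longrightarrow}\cdots).
\]
No power $\ep^l$ belongs to $\theta'\Pi'$, since $\ep_{N,j}^{l-N}$ is unbounded in $j$ for $N>l$. As the unit of $\DD$ is compact, it follows that $M\ne0$.

A family of smooth functions on $\RR^d$ indexed by $(N,j)$ belongs to $\ci(\RR^d;\Pi')$ if, for each $N$, every derivative is bounded on compact sets uniformly in $j$. This holds for the components of $u=(u_{N,j})$. It also holds for $(\ep^c-u\cdot G_z)/\theta'$, whose $(N,j)$-th member vanishes on the ball of radius $j$. Therefore in $\ci(\RR^d;\Pi')$ the element $\ep^c$ lies in the ideal generated by $\theta'$ and the components of $g$ and $y-z$. All these generators are mapped to $0$ by
\[
\ci(\RR^d;\Pi')\simeq\Pi'\otimes\ci(\RR^d)\longrightarrow S\otimes_{\OO(A)}\OO(B).
\]
So $\ep$ is nilpotent in the algebra $\phi^*S$, and $\phi^*M=0$.
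\end{proof}

Combining the two directions we obtain our main result.

\begin{theorem}\label{Main}
Let $\phi\colon A\to B$ be a morphism of simplicial $\ci$-rings, with $A$ quasi-smooth and $\pi_0B$ finitely presented. The following are equivalent.
\begin{enumerate}
\item The functor $\phi^*\colon\DQ(A)\to\DQ(B)$ is conservative.
\item The morphism $\phi$ is of descent.
\item For every morphism $A\to A'$ to an arbitrary simplicial $\ci$-ring, the homotopy pushout $A'\to B'$ of $\phi$ is of descent.
\item The morphism $\OO(A)\to\OO(B)$ is descendable.
\item One, equivalently every, presentation of $\phi$ satisfies the lifting condition.
\end{enumerate}
\end{theorem}
\begin{proof}
By Prop.~\ref{Necessary}, 1 implies the lifting condition for every presentation. By Prop.~\ref{Sufficient}, the lifting condition for one presentation implies 4. Assume 4. Since $\OO$ preserves homotopy pushouts, $\OO(A')\to\OO(B')$ is descendable (Lemma \ref{Levels}.2) and has \v Cech nerve $\OO(B'^\bullet)$. So (\ref{Mathew}) gives 3. Clearly 3 implies 2. Finally 2 implies 1, because an object of the totalization vanishes if its component in $\DQ(B)$ does.
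\end{proof}

By Lemma \ref{Levels} descendable morphisms are stable under base change and composition. So $\DQ$ is a sheaf on all simplicial $\ci$-rings for the topology generated by base changes of morphisms satisfying the conditions of Thm.~\ref{Main}. No other $\phi$ as in the theorem can be a cover in a topology for which $\DQ$ is a sheaf.

\begin{remark}
Prop.~\ref{Necessary} does not use quasi-smoothness, but the theorem needs some such assumption. Let $A$ be freely generated by one element $u$ of homotopical degree $2$, so that $\OO(A)=\RR[u]$. Then $A\to\RR$ is an isomorphism on $\pi_0$, yet its inverse image functor annihilates $\RR[u,u^{-1}]$.
\end{remark}

\subsection{Maps of manifolds}\label{SecMan}

Let $f\colon X\to Y$ be a $\ci$-map of manifolds. We call it of descent if $\ci(Y)\to\ci(X)$ is. By \cite{Whi} we can assume that $X\subseteq\RR^n$ and $Y\subseteq\RR^m$ are closed real analytic submanifolds. The nearest point retractions $\pi_X,\pi_Y$ extend to holomorphic retractions of complex neighbourhoods onto complexifications $X_\CC,Y_\CC$. We take these so small that their closures contain no new real points. We extend $f$ to a smooth map $\RR^n\to\RR^m$ equal to $f\circ\pi_X$ near $X$, and then almost analytically. Put $Y(a,\ep)=Y_\CC\cap T^m(a,\ep)$, and similarly for $X$.

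\begin{corollary}\label{Manifolds}
The map $f$ is of descent if and only if for every $a>0$ there is $b>0$ such that, for all small $\ep$, each point of $Y(a,\ep)$ is within distance $\ep$ of a point of $f(X(b,\ep))$.
\end{corollary}
\begin{proof}
Let $\chi$ be a smooth function on $\RR^m$, equal to $1$ near $Y$ and supported in the domain of $\pi_Y$. The tuple $h_Y=(\chi\cdot(y-\pi_Yy),\,1-\chi)$ generates the ideal of $Y$. We choose its extension to be holomorphic near $Y$, and define $h_X$ likewise. Then $h=h_Y$ and $g(y,x)=(h_X(x),\,y-f(x))$ form a presentation.

We can assume $a,b\le1$. For fixed $a$ and small $\ep$ the tuple $h_Y$ vanishes on $Y(a,\ep)$. Also, by compactness, any $z\in T^m(a,\ep)$ with $|h_Y(z)|\le\ep$ is close to $Y$, so that $|z-\pi_Yz|=|h_Y(z)|$ and $\pi_Yz\in Y(a/2,\ep)$. The same holds for $X$.

Assume the lifting condition, and apply it to $z\in Y(a,\ep)\subseteq Y(a/2,\ep^2)$ with $\ep^2$ in place of $\ep$. For the resulting $x$ we have $\pi_Xx\in X(b/2,\ep)$ and $z-f(\pi_Xx)=O(\ep^2)$, as required. Conversely, assume the stated condition and let $z\in T^m(a,\ep)$ satisfy $|h_Y(z)|\le\ep^2$. Then $\pi_Yz\in Y(a/4,\ep^2)$, so there is $x\in X(b,\ep^2)$ with $|\pi_Yz-f(x)|\le\ep^2$. Thus $|g(z,x)|\le2\ep^2$, and the lifting condition holds with $N=2$.
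\end{proof}

We call $f$ {\it formally flat} at $x$ if it induces a flat morphism between the rings of formal power series at $f(x)$ and at $x$. In local coordinates this means that the Taylor series of the components of $f-f(x)$ form a regular sequence. The following is the analogue of fpqc descent.

\begin{corollary}\label{Flat}
Suppose that each compact subset of $Y$ lies in the image of a compact set of points at which $f$ is formally flat. Then $f$ is of descent, and remains so after any base change. In particular this holds if $f$ is proper, surjective and everywhere formally flat.
\end{corollary}
\begin{proof}
Fix $a$. Choose a compact set $Z$ of formally flat points with $f(Z)\supseteq Y\cap\{|y|\le1+1/a\}$. For small $\ep$ each $z\in Y(a,\ep)$ is within $O(\ep^a)$ of $\pi_Y(\re z)$, which is $f(x)$ for some $x\in Z$.

We work in real analytic charts. Let $x_0\in Z$, and let $e$ be the dimension of $Y$ at $f(x_0)$. Generic real linear forms complete a regular sequence to a system of parameters. So there is an $e$-dimensional subspace $L$ on which $w\mapsto f(x_0+w)-f(x_0)$ has finite multiplicity at $0$, i.e.\ its Taylor series generate an ideal of finite codimension. For fixed $L$ this multiplicity is upper semi-continuous in $x_0$. By compactness we can choose, for each $x_0\in Z$, the charts and $L$ so that the multiplicity $\mu$ is at most some fixed $\mu_0$. Fix $D\ge\mu_0$ with $(D+1)a>\mu_0$.

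For $x$ near $x_0$ let $q_x\colon L_\CC\to\CC^e$ be the Taylor polynomial of degree $D$ of $w\mapsto f(x+w)-f(x)$. As $D\ge\mu$, Nakayama's lemma shows that $q_{x_0}$ also has multiplicity $\mu$ at $0$. Hence there are balls $\Delta,\Delta'$ about $0$ such that $q_x\colon\Delta\cap q_x^{-1}(\Delta')\to\Delta'$ is proper of degree $\mu$ for all $x$ in a neighbourhood of $x_0$. Finitely many such neighbourhoods cover $Z$, so the estimates below are uniform.

Let $w_1,\dots,w_\mu\in\Delta$ be the preimages of $\zeta\in\Delta'$, with multiplicities. For a linear form $\lambda$ of norm $1$ the product $\prod\lambda(w_i)$ is a bounded holomorphic function of $\zeta$. It vanishes at $0$ because $q_x(0)=0$, so by the Schwarz lemma it is $O(|\zeta|)$. By compactness of the unit sphere $\prod|w_i|=O(\sup_\lambda\prod|\lambda(w_i)|)$. So some preimage $w$ is $O(|\zeta|^{1/\mu})$.

Taking $\zeta=z-f(x)$ we get $w=O(\ep^{a/\mu_0})$, and by (\ref{Taylor}) $f(x+w)=z+O(|w|^{D+1})=z+o(\ep)$. Now Cor.~\ref{Manifolds} applies with any small enough $b$, and Thm.~\ref{Main} gives the claim about base change.
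\end{proof}

For analytic maps the estimates can be dropped altogether.

\begin{corollary}\label{Analytic}
A real analytic map $f\colon X\to Y$ of compact manifolds is of descent if and only if its complexification maps every small neighbourhood of $X$ in $X_\CC$ onto a neighbourhood of $Y$ in $Y_\CC$.
\end{corollary}
\begin{proof}
Let $X_\delta,Y_\delta$ be the parts of $X_\CC,Y_\CC$ where $|\im|\le\delta$. For small $\delta$ these are compact semianalytic sets, and they form bases of neighbourhoods of $X$ and $Y$. We use the \L ojasiewicz inequality and curve selection for subanalytic sets (e.g.\ \cite{BM}).

Suppose each $f(X_\delta)$ is a neighbourhood of $Y$. The function $\delta\mapsto\sup\{\delta'\le\delta\mid Y_{\delta'}\subseteq f(X_\delta)\}$ is positive and subanalytic, so for small $\delta$ it exceeds some power $\delta^l$. Then Cor.~\ref{Manifolds} applies with any small $b\le a/l$.

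Otherwise there are $\delta$ and an analytic arc $z(t)$ in $Y_\CC$, with $z(0)\in Y$ and $z(t)\notin f(X_\delta)$ for $t>0$. For small $t$ the distance from $z(t)$ to $f(X_\delta)$ exceeds some power $t^l$, while $\im z(t)=O(t)$. Taking $\ep=t^l$ and a small $a<1/l$ we see that the condition of Cor.~\ref{Manifolds} fails.
\end{proof}

\begin{example}
By Cor.~\ref{Flat} the map $x\mapsto x^3$ and the cusp map $(x,y)\mapsto(x,\,y^3+xy)$ are of descent. Neither has a smooth section near the origin, so neither is refined by an open cover.
\end{example}

\begin{example}
Formal flatness is not necessary. Fix $o\in\RR\mathrm P^3$, let $X$ consist of the pairs of a plane through $o$ and a point on it, and let $f\colon X\to\RR\mathrm P^3$ forget the plane. Away from $o$ this is a submersion with $1$-dimensional fibers. The fiber over $o$ is $2$-dimensional, so none of its points is formally flat. In an affine chart centered at $o$, any $z\in\CC^3$ lies in the complexification of a real plane containing $\re z$ and $\im z$. By Cor.~\ref{Analytic}, $f$ is of descent.
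\end{example}

\begin{example}
The blow-up of a point on a compact surface is not of descent. In coordinates at that point the only preimage of $(t,\mathrm it)$, $t\ne0$, has the non-real direction $[1:\mathrm i]$. So it stays outside a small neighbourhood of the real blow-up, and Cor.~\ref{Analytic} applies.
\end{example}

\begin{example}
The smooth homeomorphism $f(x)=xe^{-1/x^2}$ of $\RR$ is not of descent. On bounded subsets of $\RR$ we have $f^{(l)}(\xi)=O(|\xi|^{-3l}|f(\xi)|)$. Let $x\in T^1(b,\ep)$ and $\xi=\re x$. By (\ref{Taylor}), $f(x)=O(\ep^2)$ if $|\xi|\le\ep^{b/6}$, and $f(x)=f(\xi)(1+O(\ep^{b/2}))+O(\ep^2)$ otherwise. For small $\ep$ in neither case is $f(x)$ within $\ep$ of $\mathrm i\ep^{1/2}$. By Thm.~\ref{Main} some non-zero quasi-coherent sheaf on the line has zero inverse image under this homeomorphism.
\end{example}

\end{document}
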